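\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\hat v}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Existence of Weyl points from their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

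\begin{abstract}
Lyman and Weinstein proved that a weak magnetic potential splits a threefold band degeneracy of a body-centered cubic Schr\"odinger operator into two Weyl points, and that Weyl points survive small periodic perturbations. We give a short proof of both theorems. If the magnetic potential has size $\eps^2$, and we measure quasimomentum in units of $\eps$ and energy in units of $\eps^2$, then the three bands are the eigenvalues of a $3\times3$ matrix which is smooth up to $\eps=0$. At $\eps=0$ this matrix has an explicit conical crossing. One use of the implicit function theorem then gives both existence and stability. It also shows that the quadratic error in the conical expansion is uniform in the field strength.
\end{abstract}

\maketitle

\section{Introduction}

At a Weyl point, two dispersion surfaces of a three-dimensional periodic operator meet in a nondegenerate cone. Lyman and Weinstein \cite{LW} have shown that such points occur for continuum magnetic Schr\"odinger operators, and that small periodic perturbations cannot remove them. The purpose of this article is to prove both results by one elementary argument. We first recall the setting and the earlier work, and then state the theorems.

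\subsection*{The band structure}
Let $\Lambda\subset\RR^3$ be a lattice, and let $A\in C^\infty(\RR^3,\RR^3)$ and $V\in C^\infty(\RR^3,\RR)$ be $\Lambda$-periodic. Write $L^2_k$ for the space of locally square integrable $f$ with $f(x+v)=e^{ik\cdot v}f(x)$ for all $v\in\Lambda$, and $H^2_k$ for the corresponding Sobolev space. The operator $-(\nabla+iA)^2+V$ is self-adjoint on $L^2_k$ with domain $H^2_k$, and has compact resolvent. Its eigenvalues $\mu_1(k)\le\mu_2(k)\le\cdots$ are continuous functions of $k$, called the \emph{dispersion maps}; see \cite{Kuchment}.

\subsection*{Conical degeneracies}
A double eigenvalue of a Hermitian matrix is a phenomenon of codimension three \cite{vNW}. For matrices depending on three parameters, Drouot \cite{Drouot} proved that all degeneracies are generically conical, and that this property is open. For differential operators, conical points are usually produced from symmetry, as for honeycomb potentials in two dimensions \cite{FW,BC}, or by splitting a quadratic degeneracy, as for deformed square lattices \cite{CW}. In three dimensions, Lu, Fu, Joannopoulos and Solja\v{c}i\'c \cite{LFJS} found numerically that a magnetic field splits a threefold quadratic degeneracy of a photonic crystal into two Weyl points, and they explained this with a three-band model. Drouot and Lyman \cite{DL} established threefold quadratic degeneracies for Schr\"odinger operators with cubic symmetry. These are the starting point of \cite{LW}.

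\subsection{Summary of main results}

\begin{definition}\label{def:weyl}
A pair $(k_0,\mu_0)$ is a \emph{Weyl point} if $\mu_0$ is an $L^2_{k_0}$-eigenvalue of multiplicity two, and two consecutive dispersion maps $\mu_-\le\mu_+$ satisfy
\[
\mu_\pm(k_0+\kappa)=\mu_0+\alpha\cdot\kappa\pm\|U\kappa\|+\cO(\|\kappa\|^2),\qquad\kappa\to0,
\]
for some $\alpha\in\RR^3$ and some invertible real $3\times3$ matrix $U$.
\end{definition}

\subsection*{(I) Existence of Weyl points}
After a rotation and a dilation, a body-centered cubic (BCC) lattice is $\Lambda=\ZZ^3\cup\big(\ZZ^3+(\frac12,\frac12,\frac12)\big)$. Its point group $G$ consists of the signed permutation matrices, and acts on functions by $g_*f(x)=f(g^\top x)$. Set
\[
K=(0,0,2\pi),\qquad r(x_1,x_2,x_3)=(x_3,x_1,x_2),\qquad \hv=\tfrac1{\sqrt3}(1,1,1).
\]
Thus $r\in G$ is a rotation of order three about $\hv$. We call $V$ \emph{$\Lambda$-invariant} if it is smooth, real, $\Lambda$-periodic and $G$-invariant. We call $A$ \emph{admissible} if it is smooth, real, $\Lambda$-periodic and odd, and $A(rx)=rA(x)$. For such potentials let
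\[
H_\tau=-(\nabla+i\tau A)^2+V,\qquad H=H_0=-\Delta+V.
\]

The elements of $L^2_K$ are the $\ZZ^3$-periodic functions that change sign under translation by $(\frac12,\frac12,\frac12)$. Hence $G$ and complex conjugation act on $L^2_K$, and they commute with $H$. As in \cite[\S2.6]{LW}, we fix a threefold $L^2_K$-eigenvalue $\mu_0$ of $H$ whose eigenspace $\cE$ has an orthonormal basis $\phi_1,\phi_2,\phi_3$ with
\begin{equation}\label{eq:triple}
\phi_j(-x)=-\phi_j(x),\qquad r_*\phi_j=\omega_j\phi_j,\qquad(\omega_1,\omega_2,\omega_3)=(1,e^{2\pi i/3},e^{-2\pi i/3}).
\end{equation}
Such an eigenvalue exists for generic $V$; see \cite{DL} or Appendix \ref{app}. Since conjugation preserves $\cE$ and commutes with $r_*$, we may choose the phases so that $\phi_1$ is real and $\phi_3=\overline{\phi_2}$.

Let $R$ be the operator equal to $(H-\mu_0)^{-1}$ on $\cE^\perp$ and to $0$ on $\cE$. Define $3\times3$ matrices $\Gamma^{j\ell}$, real numbers $\gamma_j$ and vectors $w_{j\ell}\in\CC^3$ by
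\[
\Gamma^{j\ell}_{pq}=\langle\partial_p\phi_j,R\,\partial_q\phi_\ell\rangle,\qquad
\gamma_j=-4\,\hv^\top\Gamma^{jj}\hv,\qquad
w_{j\ell}=-4\big(\Gamma^{j\ell}+(\Gamma^{j\ell})^\top\big)\hv .
\]
Finally, put
\[
\beta=2\im\langle\phi_2,A\cdot\nabla\phi_2\rangle,\qquad
u_1=\re w_{12},\qquad u_2=\im w_{12},\qquad u_3=-4(\Gamma^{11}-\Gamma^{22})\hv .
\]

\begin{assumption}\label{as}
$\beta\ne0$, \ $u_1+iu_2\ne0$, \ and \ $u_3\ne0$.
\end{assumption}

This is the non-degeneracy assumption of \cite[\S3.3]{LW}, written so that it does not depend on the phases of the $\phi_j$. That paper works in the gauge $\operatorname{div}A=0$, where $\beta=-2i\langle\phi_2,A\cdot\nabla\phi_2\rangle$. Our $\beta$ is gauge invariant, because $\im(\overline{\phi_2}\nabla\phi_2)$ is divergence free.

\begin{theorem}[Existence]\label{thm:exist}
Let $V$ be $\Lambda$-invariant and $A$ admissible, and suppose that Assumption \ref{as} holds. Set $t=(|\beta|/\|u_3\|)^{1/2}$. There are $\tau_0,c>0$ such that for every $\tau\in(0,\tau_0]$ the operator $H_\tau$ has two Weyl points $(K\pm\kappa_\tau,\lambda_\tau)$, where
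\[
\kappa_\tau=\sqrt\tau\,\big(t+\cO(\tau)\big)\hv,\qquad
\lambda_\tau=\mu_0+(1+\gamma_1)t^2\tau+\cO(\tau^2).
\]
For $s\in\{1,-1\}$ and $\|\kappa\|\le c\sqrt\tau$, the two dispersion maps that meet there satisfy
\begin{equation}\label{eq:main}
\mu_\pm(K+s\kappa_\tau+\kappa)=\lambda_\tau+s\,\alpha_\tau\cdot\kappa\pm\|U_\tau\kappa\|+\cO(\|\kappa\|^2),
\end{equation}
uniformly in $\tau$. Here $U_\tau$ is invertible and, with $U_0$ the matrix whose rows are $u_1,u_2,u_3$,
\[
\alpha_\tau=t\sqrt\tau\,(2+\gamma_1+\gamma_2)\hv+\cO(\tau),\qquad U_\tau=t\sqrt\tau\,U_0+\cO(\tau).
\]
\end{theorem}

This contains \cite[Theorem 1.2]{LW} and the asymptotics of \cite[\S\S3.4--3.5]{LW}. The deviation from the leading-order cone is bounded there by $\cO(\tau\|\kappa\|+\tau^{-1}\|\kappa\|^2)$; by \eqref{eq:main} it is $\cO(\tau\|\kappa\|+\|\kappa\|^2)$.

\subsection*{(II) Stability of Weyl points}
The second result is \cite[Theorem 1.4]{LW}, with the addition that the Weyl point moves smoothly. It requires no symmetry.

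\begin{theorem}[Stability]\label{thm:stab}
Let $A,F_A\in C^\infty(\RR^3,\RR^3)$ and $V,F_V\in C^\infty(\RR^3,\RR)$ be periodic with respect to any one lattice, and let $(k_0,\mu_0)$ be a Weyl point of $-(\nabla+iA)^2+V$. Then for all small $|\rho|$ the operator
\[
-\big(\nabla+i(A+\rho F_A)\big)^2+V+\rho F_V
\]
has a Weyl point $(k_\rho,\mu_\rho)$, which depends smoothly on $\rho$ and equals $(k_0,\mu_0)$ at $\rho=0$.
\end{theorem}

\subsection{Proof strategy and organization of the paper}
The existence proof in \cite{LW} takes two successive Schur complements. Each leads to a determinant equation that is nonlinear in the energy, and the second divides by a spectral gap of size $\tau$. Stability is proved separately, with a third Schur complement and Brouwer's theorem. We proceed instead as follows.

\begin{enumerate}
\item \emph{Conical crossings persist} (Section \ref{sec:tools}). An isolated group of eigenvalues is the spectrum of a smooth Hermitian matrix that does not involve the energy. For two eigenvalues, a conical crossing is a nondegenerate zero of a map $\RR^3\to\RR^3$, so the implicit function theorem applies.
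\item \emph{Existence is a case of persistence} (Section \ref{sec:exist}). Put $\tau=\eps^2$ and $k=K+\eps\xi$. The matrix of the three bands is then $\eps^2N(\eps,\xi)$ with $N$ smooth, and $N(0,\cdot)$ has a conical crossing at $\xi=t\hv$. In these variables the third band stays a fixed distance away, so there is no small denominator.
\end{enumerate}
Section \ref{sec:stab} deduces Theorem \ref{thm:stab} from Step 1. Appendix \ref{app} shows that eigenvalues of type \eqref{eq:triple} exist; neither proof depends on it.

The individual ingredients are known. Lemma \ref{lem:reduce} is standard perturbation theory \cite{Kato}. Proposition \ref{prop:persist} is the classical transversality argument; compare \cite{vNW,Drouot}. Formula \eqref{eq:N0} is the $k\cdot p$ expansion of \cite{LK}, and is a matrix of the type proposed in \cite{LFJS}. The symmetry relations in Lemma \ref{lem:sym}, and the idea of looking for the crossing on the axis $\RR\hv$ at distance of order $\sqrt\tau$, come from \cite{LW}. What we add is the rescaling of the whole three-band matrix in all three directions, which lets Step 1 do the rest. Everything we need from this list is proved below.

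\subsection{Notation and conventions}
The inner product on $L^2_k$ is the average of $\overline fg$ over a period cell. The dot product on $\CC^3$ is bilinear. Eigenvalues are counted with multiplicity, and smooth means $C^\infty$.

\section{Persistence of Conical Crossings}\label{sec:tools}

Let $\cD\subset X$ be Hilbert spaces, with dense and compact inclusion. A \emph{smooth family} is a smooth map $p\mapsto T(p)\in\cL(\cD,X)$, defined on an open subset of $\RR^d$, such that each $T(p)$ is self-adjoint on $X$ with domain $\cD$. We need two examples. One is a smooth family of Hermitian matrices. The other is $(-i\nabla+\kappa+A)^2+V$ on $X=L^2_k$, $\cD=H^2_k$, where $\kappa$, $A$ and $V$ are affine in $p$. The eigenvalues of this operator are the dispersion maps at $k+\kappa$, as one sees on conjugating by $e^{i\kappa\cdot x}$.

\subsection{Reduction to a matrix}

\begin{lemma}\label{lem:reduce}
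Let $T$ be a smooth family, $\mu_0$ an eigenvalue of $T(p_0)$ of multiplicity $m$, and $\Phi:\CC^m\to X$ an isometry onto its eigenspace. For $p$ near $p_0$ there are smooth $E(p)\in\cL(\CC^m,\cD)$ and smooth Hermitian $m\times m$ matrices $M(p)$ with
\begin{equation}\label{eq:intertwine}
\big(T(p)-\mu_0\big)E(p)=E(p)M(p),\qquad E(p_0)=\Phi,\qquad M(p_0)=0.
\end{equation}
For some fixed $\delta>0$, the eigenvalues of $T(p)$ within $\delta$ of $\mu_0$ are exactly those of $\mu_0+M(p)$. Moreover,
\begin{equation}\label{eq:first}
\partial_pM(p_0)=\Phi^*\,\partial_pT(p_0)\,\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ so that $T(p_0)$ has no other eigenvalue in $[\mu_0-\delta,\mu_0+\delta]$. For $p$ near $p_0$, the spectral projection of $T(p)$ for this interval is
\[
P(p)=\frac1{2\pi i}\oint_{|z-\mu_0|=\delta}\big(z-T(p)\big)^{-1}dz .
\]
It is smooth with values in $\cL(X,\cD)$, and so has constant rank $m$. The matrix $\Phi^*P\Phi$ is close to the identity. Hence $E=P\Phi(\Phi^*P\Phi)^{-1/2}$ is a smooth isometry from $\CC^m$ onto the range of $P$, and $M=E^*(T-\mu_0)E$ has the stated properties. For \eqref{eq:first}, differentiate \eqref{eq:intertwine} at $p_0$ and apply $\Phi^*$, which annihilates the range of $T(p_0)-\mu_0$.
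\end{proof}

In the Schr\"odinger case the dispersion maps are continuous and cannot cross $\mu_0\pm\delta$ for $p$ near $p_0$. The eigenvalues of $\mu_0+M(p)$ are therefore $m$ consecutive dispersion maps.

\subsection{Double eigenvalues}
Let $T(\rho,k)$ be a smooth family defined near $(0,k_0)\in\RR\times\RR^3$. Suppose that $\mu_0$ is an eigenvalue of $T(0,k_0)$ of multiplicity two, with orthonormal eigenvectors $\psi_1,\psi_2$. Put
\begin{equation}\label{eq:U}
q_{j\ell}=\langle\psi_j,\nabla_kT(0,k_0)\psi_\ell\rangle\in\CC^3,\qquad
\alpha=\tfrac12(q_{11}+q_{22}),\qquad
U=\begin{pmatrix}\re q_{12}^\top\\ \im q_{12}^\top\\ \tfrac12(q_{11}-q_{22})^\top\end{pmatrix}.
\end{equation}
Let $\mu_-(\rho,k)\le\mu_+(\rho,k)$ be the two eigenvalues near $\mu_0$ given by Lemma \ref{lem:reduce}.

\begin{proposition}\label{prop:persist}\hfill
\begin{enumerate}
\item We have $\mu_\pm(0,k_0+\kappa)=\mu_0+\alpha\cdot\kappa\pm\|U\kappa\|+\cO(\|\kappa\|^2)$.
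\item Suppose that $U$ is invertible. Then there are $c>0$ and smooth functions $k(\rho)$, $\mu(\rho)$, $\alpha(\rho)$, $U(\rho)$, equal to $k_0,\mu_0,\alpha,U$ at $\rho=0$, with the following properties for small $|\rho|$. The only point of the ball $\|k-k_0\|\le2c$ where $\mu_+(\rho,k)=\mu_-(\rho,k)$ is $k(\rho)$. The matrix $U(\rho)$ is invertible, and
\begin{equation}\label{eq:cone}
\mu_\pm\big(\rho,k(\rho)+\kappa\big)=\mu(\rho)+\alpha(\rho)\cdot\kappa\pm\|U(\rho)\kappa\|+\cO(\|\kappa\|^2)
\end{equation}
for $\|\kappa\|\le c$, uniformly in $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:reduce} with the basis $\psi_1,\psi_2$, and write
\[
M=\begin{pmatrix}h_0+h_3&h_1+ih_2\\ h_1-ih_2&h_0-h_3\end{pmatrix},\qquad h=(h_1,h_2,h_3),
\]
with smooth real functions $h_j(\rho,k)$ that vanish at $(0,k_0)$. Then
\begin{equation}\label{eq:pm}
\mu_\pm=\mu_0+h_0\pm\|h\| .
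\end{equation}
By \eqref{eq:first}, $\nabla_kh_0=\alpha$ and $D_kh=U$ at $(0,k_0)$. Taylor's formula for $h_0$ and $h$, with the triangle inequality, gives (1).

If $U$ is invertible, the implicit function theorem shows that $h(\rho,\cdot)$ has exactly one zero $k(\rho)$ in a fixed small ball about $k_0$, and that $k(\rho)$ is smooth. Let $\mu(\rho)$, $\alpha(\rho)$, $U(\rho)$ be the values of $\mu_0+h_0$, $\nabla_kh_0$, $D_kh$ at $(\rho,k(\rho))$. By continuity $U(\rho)$ is invertible. Expanding $h_0$ and $h$ about $k(\rho)$ in \eqref{eq:pm} gives \eqref{eq:cone}, uniformly because their second derivatives are locally bounded.
\end{proof}

\section{Weyl Points of \texorpdfstring{$H_\tau$}{H}}\label{sec:exist}

The dispersion maps of $H_\tau$ at $K+\kappa$ are the eigenvalues of
\[
H_{\tau,\kappa}=(-i\nabla+\kappa+\tau A)^2+V\quad\text{on }L^2_K .
\]
The symmetries of $V$ and $A$ give
\begin{equation}\label{eq:equiv}
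g_*H_{\tau,\kappa}=H_{\tau,g\kappa}\,g_*\qquad\text{for }g=r\text{ and }g=-I .
\end{equation}
Let $\Phi:\CC^3\to\cE$ send the standard basis to $\phi_1,\phi_2,\phi_3$. Let $E(\tau,\kappa)$ and $M(\tau,\kappa)$ be given by Lemma \ref{lem:reduce} for this family at $(\tau,\kappa)=(0,0)$. We also write
\[
Df=-i\operatorname{div}(Af)-iA\cdot\nabla f,\qquad B=\Phi^*D\Phi ,
\]
so that $D=\partial_\tau H_{\tau,0}|_{\tau=0}$.

\subsection{The rescaled matrix}

\begin{lemma}\label{lem:scale}
We have $M(\eps^2,\eps\xi)=\eps^2N(\eps,\xi)$, where $N$ is Hermitian and smooth in a neighborhood of $\{0\}\times\RR^3$, and
\begin{equation}\label{eq:N0}
N(0,\xi)_{j\ell}=B_{j\ell}+\|\xi\|^2\delta_{j\ell}-4\,\xi^\top\Gamma^{j\ell}\xi .
\end{equation}
\end{lemma}

\begin{proof}
We have $H_{\eps^2,\eps\xi}=H+\eps T_1+\eps^2T_2+\cO(\eps^3)$, where $T_1=-2i\xi\cdot\nabla$ and $T_2=\|\xi\|^2+D$. The operator $T_1$ maps odd functions to even ones, so $\Phi^*T_1\Phi=0$. By \eqref{eq:first}, the smooth function $M(\eps^2,\eps\xi)$ vanishes at $\eps=0$ together with its $\eps$-derivative. It is therefore $\eps^2$ times a smooth function $N$.

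Write $E(\eps^2,\eps\xi)=\Phi+\eps E_1+\eps^2E_2+\cO(\eps^3)$. The terms of order $\eps$ and $\eps^2$ in \eqref{eq:intertwine} are
\[
(H-\mu_0)E_1+T_1\Phi=0,\qquad (H-\mu_0)E_2+T_1E_1+T_2\Phi=\Phi N(0,\xi).
\]
By the first equation, $E_1+RT_1\Phi$ takes values in $\cE$, where $\Phi^*T_1$ vanishes. Applying $\Phi^*$ to the second gives $N(0,\xi)=\Phi^*T_2\Phi-\Phi^*T_1RT_1\Phi$, which is \eqref{eq:N0}.
\end{proof}

\subsection{Consequences of symmetry}

\begin{lemma}\label{lem:sym}\hfill
\begin{enumerate}
\item $B=\diag(0,\beta,-\beta)$.
\item $w_{jj}=2\gamma_j\hv$, and $\hv\cdot w_{j\ell}=0$ for $j\ne\ell$. Also $\gamma_3=\gamma_2$ and $u_3=(\gamma_1-\gamma_2)\hv$.
\item Under Assumption \ref{as}, the vectors $u_1,u_2,u_3$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:equiv}, $D$ commutes with $r_*$. The $\omega_j$ are distinct, so $B$ is diagonal. Its entries are $B_{jj}=2\im\langle\phi_j,A\cdot\nabla\phi_j\rangle$, where $\phi_1$ is real and $\phi_3=\overline{\phi_2}$.

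(2) The unitary operator $r_*$ commutes with $R$, and $r_*(\xi\cdot\nabla\phi_j)=\omega_j\,(r\xi)\cdot\nabla\phi_j$. Hence $\Gamma^{j\ell}=\overline{\omega_j}\omega_\ell\,r^\top\Gamma^{j\ell}r$, and the transpose of $\Gamma^{j\ell}$ satisfies the same identity. Since $r\hv=\hv$,
\begin{equation}\label{eq:eigen}
\Gamma^{j\ell}\hv,\quad(\Gamma^{j\ell})^\top\hv\quad\text{and}\quad w_{j\ell}\quad\text{lie in }\ker(r-\overline{\omega_j}\omega_\ell).
\end{equation}
For $j\ne\ell$ this kernel is orthogonal to $\hv$. For $j=\ell$ it is $\CC\hv$, so $\Gamma^{jj}\hv=(\Gamma^{jj})^\top\hv=-\frac14\gamma_j\hv$. Finally $R$ commutes with conjugation, so $\Gamma^{33}=\overline{\Gamma^{22}}$ and $\gamma_3=\gamma_2$.

(3) By \eqref{eq:eigen}, the nonzero vectors $u_1+iu_2$, $u_1-iu_2$ and $u_3$ are eigenvectors of the real matrix $r$, with the distinct eigenvalues $\omega_2$, $\overline{\omega_2}$ and $1$.
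\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Exchanging $\phi_2$ with $\phi_3$ reverses the signs of $\beta$ and $u_2$, and leaves $u_1$, $u_3$ and the $\gamma_j$ unchanged. It affects neither the two lemmas above nor the conclusion of the theorem, since the sign of a row of $U_\tau$ is immaterial. We may thus assume that $\beta$ has the same sign as $\gamma_1-\gamma_2$, so that $t^2=\beta/(\gamma_1-\gamma_2)$.

\smallskip
\emph{Step 1 (The crossing at $\eps=0$).}
Let $\nu_0=(1+\gamma_1)t^2$. Since $-4\hv^\top\Gamma^{j\ell}\hv=\frac12\hv\cdot w_{j\ell}$, formula \eqref{eq:N0} and Lemma \ref{lem:sym} give
\[
N(0,t\hv)=\diag\big((1+\gamma_1)t^2,\ (1+\gamma_2)t^2+\beta,\ (1+\gamma_2)t^2-\beta\big)=\diag(\nu_0,\nu_0,\nu_0-2\beta).
\]
So $\nu_0$ has multiplicity exactly two, and its eigenvectors are the first two coordinate vectors. Differentiating \eqref{eq:N0}, we find that the vectors in \eqref{eq:U} are $q_{j\ell}=t(2\delta_{j\ell}\hv+w_{j\ell})$. Therefore
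\[
\alpha=t(2+\gamma_1+\gamma_2)\hv,\qquad U=tU_0 ,
\]
and $U$ is invertible by Lemma \ref{lem:sym}(3).

\smallskip
\emph{Step 2 (The crossing for $\eps\neq0$).}
Apply Proposition \ref{prop:persist}(2) to the family $N(\eps,\xi)$ at $(0,t\hv)$. For small $|\eps|$, the two eigenvalues $\nu_\pm(\eps,\xi)$ near $\nu_0$ meet at a single point $\xi(\eps)$ of a fixed ball about $t\hv$, and
\begin{equation}\label{eq:nu}
\nu_\pm\big(\eps,\xi(\eps)+\eta\big)=\nu(\eps)+\alpha(\eps)\cdot\eta\pm\|U(\eps)\eta\|+\cO(\|\eta\|^2),\qquad\|\eta\|\le c .
\end{equation}
By \eqref{eq:equiv}, for $\eps\ne0$ the matrices $N(\eps,\xi)$, $N(\eps,r\xi)$ and $N(-\eps,\xi)$ have the same eigenvalues. The ball is invariant under $r$, so uniqueness of the crossing implies that $r\xi(\eps)=\xi(\eps)$ and that $\xi(\eps)$ and $\nu(\eps)$ are even in $\eps$. Hence
\[
\xi(\eps)=\big(t+\cO(\eps^2)\big)\hv,\qquad\nu(\eps)=\nu_0+\cO(\eps^2).
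\]

\smallskip
\emph{Step 3 (Undoing the scaling).}
Take $\eps=\sqrt\tau$. The eigenvalues of $H_\tau$ near $\mu_0$ at quasimomentum $K+\eps\xi$ are those of $\mu_0+\eps^2N(\eps,\xi)$. Set
\[
\kappa_\tau=\eps\xi(\eps),\qquad\lambda_\tau=\mu_0+\eps^2\nu(\eps),\qquad\alpha_\tau=\eps\alpha(\eps),\qquad U_\tau=\eps U(\eps).
\]
These have the stated asymptotics, $U_\tau$ is invertible, and $\lambda_\tau$ has multiplicity exactly two at $K+\kappa_\tau$. Multiplying \eqref{eq:nu} by $\eps^2$ and putting $\kappa=\eps\eta$ gives \eqref{eq:main} for $s=1$, with a constant independent of $\tau$. The case $s=-1$ follows because, by \eqref{eq:equiv}, the dispersion maps are even about $K$. The two points are distinct modulo the dual lattice, since $\kappa_\tau$ is small and nonzero. \qed

\section{Stability of Weyl Points}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Consider the smooth family
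\[
T(\rho,k)=(-i\nabla+k+A+\rho F_A)^2+V+\rho F_V\quad\text{on }L^2_0 .
\]
Let $U$ be the matrix \eqref{eq:U} at $(0,k_0)$, and let $U'$ be the invertible matrix supplied by Definition \ref{def:weyl}. By Proposition \ref{prop:persist}(1), the two expansions of $\mu_+-\mu_-$ give $\|U\kappa\|=\|U'\kappa\|+\cO(\|\kappa\|^2)$. By homogeneity $\|U\kappa\|=\|U'\kappa\|$ for all $\kappa$, so $U$ is invertible. Proposition \ref{prop:persist}(2) now provides the Weyl point $(k_\rho,\mu_\rho)=(k(\rho),\mu(\rho))$.
\end{proof}

\appendix

\section{The Threefold Eigenvalue}\label{app}

For completeness we prove that eigenvalues of type \eqref{eq:triple} occur generically. The result is due to Drouot and Lyman \cite{DL}; see also \cite[\S2.5]{LW}. We use Rellich's theorem \cite[Theorem VII.3.9]{Kato} in the following form. If $T$ is self-adjoint with compact resolvent and $W$ is bounded and self-adjoint, then $T+zW$ has an orthonormal basis of eigenvectors which, together with their eigenvalues $\lambda_n(z)$, are real analytic in $z\in\RR$. Differentiating the eigenvalue equation shows that $|\lambda_n'|\le\|W\|$, and that the slopes at $z=0$ of the branches leaving an eigenvalue of $T$ are the eigenvalues of $W$ compressed to its eigenspace.

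\begin{proposition}
Let $V$ be $\Lambda$-invariant. Let $m$, $a$ and $b$ be the averages of $V$, $V\cos2\pi x_1\cos2\pi x_2$ and $V\cos4\pi x_1$ over a period cell. If $b\ne a$ and $b\ne-2a$, then for all real $z$ outside a discrete set, $-\Delta+zV$ has a threefold $L^2_K$-eigenvalue satisfying \eqref{eq:triple}.
\end{proposition}

\begin{proof}
The eigenvalue $4\pi^2$ of $-\Delta$ on $L^2_K$ has the orthonormal eigenbasis $\sqrt2\sin2\pi x_j$, $\sqrt2\cos2\pi x_j$, $j=1,2,3$. In this basis the compression of $V$ is block diagonal. The sine block is $(m-b)I$. The cosine block has $m+b$ on the diagonal and $2a$ elsewhere, so its eigenvalues are $m+b+4a$ and $m+b-2a$. By hypothesis these differ from $m-b$. Thus exactly three branches $\lambda_n$ leave $4\pi^2$ with slope $m-b$.

Now apply Rellich's theorem in the invariant subspace of functions that are odd in $x_1$ and even in $x_2$ and $x_3$. It continues $\sqrt2\sin2\pi x_1$ to an eigenfunction $f_z$, whose eigenvalue $\lambda(z)$ leaves $4\pi^2$ with slope $m-b$. The eigenfunctions $f_z$, $r_*f_z$, $r_*^2f_z$ are odd, and they are orthogonal because their parities in the $x_j$ differ. Since $r_*$ permutes them cyclically, their span has a basis satisfying \eqref{eq:triple}.

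At most three of the branches $\lambda_n$ coincide identically with $\lambda$. Every other branch meets $\lambda$ in a discrete set. Over a bounded interval only finitely many branches meet it at all, because $\lambda_n(0)\to\infty$ and $|\lambda_n'|\le\|V\|_\infty$. So $\lambda(z)$ has multiplicity exactly three outside a discrete set.
\end{proof}

\end{document}
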